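\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newcommand{\B}{\mathbb B}
\newcommand{\A}{\mathcal A}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\MA}{\mathrm{MA}_{\aleph_1}}
\newcommand{\sm}{\setminus}

\title{\bf Forbidden minors for Corson compacta}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the obstructions to being Corson compact. Under Martin's Maximum,
a compact space is Corson if and only if no closed subspace of its square maps
onto $\omega_1+1$, onto a compactified $\Psi$-space, or onto a compactified
ladder system space. For Boolean algebras of cardinality $\aleph_1$ Martin's
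Axiom suffices, and this describes exactly which of them have the ultrafilter
selection property. We deduce a characterization of weakly Lindel\"of determined
Banach spaces. We also show that Pol's example is essentially the only reason why
a compact space with a Lindel\"of function space can fail to be Corson.
\end{abstract}

\noindent{\footnotesize {\bf Mathematics Subject Classification.}
Primary: 54D30, 06E15. Secondary: 03E50, 03E57, 46B26, 54C35.}

\tableofcontents

\section{Introduction}

Bonnet, Kubi\'s and Todor\v cevi\'c \cite{BKT} ask which Boolean algebras $\B$
have the \emph{ultrafilter selection property}: each generating set of $\B$ has
$|\B|$ members in a single ultrafilter. When $|\B|=\aleph_1$, the property fails
exactly if the Stone space of $\B$ is \emph{Corson}, that is, embeds into a
$\Sigma$-product of real lines.

There are three classical examples. One is the interval algebra of $\omega_1$.
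For the other two, let $\A$ be a family of $\aleph_1$ countably infinite sets
with finite pairwise intersections. Let $\B(\A)$ be the algebra of subsets of
$\bigcup\A$ generated by $\A$ and the finite sets. Its Stone space is the
one-point compactification of the locally compact space
$X(\A)=(\bigcup\A)\sqcup\A$. Here the points of $\bigcup\A$ are isolated, and a
basic neighborhood of $A\in\A$ consists of the point $A$ and a cofinite subset
of $A$.
\begin{itemize}
\item If $\bigcup\A$ is countable, we speak of a \emph{$\Psi$-algebra} and a
\emph{$\Psi$-space}.
\item If $\A=\{c_\delta:\delta\in S\}$, where $S\subseteq\omega_1$ is a
\emph{stationary} set of limit ordinals and $c_\delta$ is a cofinal subset of
$\delta$ of order type $\omega$, we speak of a \emph{ladder algebra} and a
\emph{ladder space}.
\end{itemize}
The next statement is well known.

\begin{proposition}\label{three}
The interval algebra of $\omega_1$, all $\Psi$-algebras and all ladder algebras
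have the ultrafilter selection property.
\end{proposition}

\begin{proof}
The space $\omega_1+1$ has uncountable tightness, and a compactified
$\Psi$-space is separable and not metrizable. So neither is Corson.

Let $G$ generate a ladder algebra. If $G$ has uncountably many co-countable
members, the ultrafilter of co-countable sets is as required. Otherwise, for all
but countably many $\delta\in S$ some countable $g_\delta\in G$ almost contains
$c_\delta$. The map $\delta\mapsto g_\delta$ is finite-to-one. Choosing a point
in each $c_\delta\cap g_\delta$ and pressing down, we find a point that belongs
to uncountably many members of $G$.
\end{proof}

Our aim is to show that these three examples account for all others.

\begin{definition}
A \emph{minor} of a compact space is a continuous image of a closed subspace.
A compact space is \emph{critical} if it is homeomorphic to $\omega_1+1$, or to
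the one-point compactification of a $\Psi$-space or of a ladder space.
\end{definition}

\begin{theorem}\label{main}
Assume Martin's Maximum. A compact space $K$ is Corson if and only if
$K\times K$ has no critical minor.

If $K$ has weight at most $\aleph_1$, then PFA suffices. If moreover $K$ is
zero-dimensional, then $\MA$ suffices.
\end{theorem}

In particular, Corson compactness is decided by the scattered minors of the
square. The theorem is false with $K$ in place of $K\times K$, false under the
Continuum Hypothesis, and not provable from PFA for spaces of weight $\aleph_2$.
These points are explained in Section~\ref{remarks}.

Dichotomies of this kind were known for spaces with many retractions. A
continuous image of a Valdivia compactum is either Corson or contains
$\omega_1+1$ (see Kalenda \cite{Ka}). Kubi\'s \cite{Kb} extended this to the
spaces generated by retractions and continuous images, and \cite{BKT} has a
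version for regular cardinals in terms of tightness. For arbitrary compacta
there are the criteria of Bandlow \cite{Bn}, by elementary submodels, and of
Gruenhage \cite{Gr}, by covering properties of the square minus the diagonal.
The latter suggested looking for obstructions in the square. Farah and Magidor
\cite{FM} proved that Corson compactness consistently reflects to continuous
images of weight $\aleph_1$. Magidor and Plebanek \cite{MP} used a ladder system
on $\omega_2$ to show that it need not. Structure theorems for locally compact
spaces under forcing axioms go back to Balogh \cite{Ba1}; see also Eisworth and
Nyikos \cite{EN}. A theorem of Balogh is one of our main tools.

The main new point is that a ladder space can be found in the square of every
monolithic, countably tight, non-Corson compactum. Bandlow's criterion provides
stationarily many pairs of points that look alike to a countable model. We
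approximate them by pairs that come from a single locally countable set, and
then thin this set out until the approximating sequences become ladders.

\section{Minors of non-Corson compact spaces}

All spaces are Hausdorff. A compact space is \emph{monolithic} if its separable
closed subspaces are metrizable. The diagonal of a square is denoted by
$\Delta$. A countably infinite set \emph{converges} to $z$ if it is almost
contained in each neighborhood of $z$. Recall that Martin's Maximum (MM) implies
PFA, which implies $\MA$.

A minor of a minor is a minor. If $X$ is a locally compact, noncompact subspace
of a compact space $N$, then the one-point compactification of $X$ is a minor of
$N$: collapse the closed set $\cl X\sm X$ to a point. Among compact spaces, being
Corson and being countably tight pass to squares and to minors; see \cite{Ka}
and \cite{Ju}.

\begin{lemma}\label{free}
A compact space $K$ of uncountable tightness has $\omega_1+1$ as a minor. If $K$
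is also monolithic and PFA holds, then $K$ contains a copy of $\omega_1$.
\end{lemma}

\begin{proof}
By Arhangel'ski\u\i's theorem \cite[3.12]{Ju}, $K$ contains a free sequence
$(x_\xi)_{\xi<\omega_1}$. Let $H$ be its closure. The sets
$H_\alpha=\cl\{x_\xi:\xi\le\alpha\}$ are clopen in $H$. Send $x\in H$ to the
least $\alpha$ with $x\in H_\alpha$, and to $\omega_1$ if there is none. This
maps $H$ continuously onto $\omega_1+1$.

If $K$ is monolithic, then $\bigcup_\alpha H_\alpha$ is a first countable
perfect preimage of $\omega_1$. Under PFA every such space contains a copy of
$\omega_1$ \cite{Ba2}.
\end{proof}

\subsection{Finding $\Psi$-spaces and ladder spaces}

Balogh \cite[Section 1]{Ba1}, extending work of Szentmikl\'ossy, proved the
following under $\MA$. Let $Q$ be a set of at most $\aleph_1$ points in a
countably tight compact space. Let $\mathcal V$ be a cover of $Q$ by at most
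$\aleph_1$ open sets, and suppose that the closure of each $V\in\mathcal V$ has
a neighborhood meeting $Q$ in a countable set. Then $Q$ is a countable union of
sets that are closed and discrete in $\bigcup\mathcal V$. We use a special case.

\begin{theorem}[Balogh]\label{balogh}
Assume $\MA$. Let $O$ be an open subset of a countably tight compact space of
weight at most $\aleph_1$. Suppose that $Q\subseteq O$ meets every compact
subset of $O$ in a countable set. Then $Q=\bigcup_{k<\omega}Q_k$, where each
$Q_k$ meets every compact subset of $O$ in a finite set.
\end{theorem}

\begin{lemma}\label{psi}
Assume $\MA$. Let $N$ be a countably tight compact space of weight at most
$\aleph_1$, and let $F\subseteq N$ be closed and not $G_\delta$. Then $N\sm F$
has an uncountable closed discrete subset. If $N$ is separable, then $N\sm F$
contains a $\Psi$-space.
\end{lemma}

\begin{proof}
Put $O=N\sm F$, and fix compact sets $T_\xi\subseteq O$, $\xi<\omega_1$, whose
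interiors cover $O$. Since $O$ is not $\sigma$-compact, we can choose
$y_\alpha\in O\sm\bigcup_{\xi<\alpha}T_\xi$. These points form an uncountable
set that meets each compact subset of $O$ in a countable set. By
Theorem~\ref{balogh}, it has an uncountable subset $Y$ that is closed and
discrete in $O$.

Suppose that $N$ is separable. We may assume that no point of $Y$ is isolated in
$N$. Then $Y$ is nowhere dense, so there is a countable set $D\subseteq O\sm Y$
dense in $O$. Fix a base $\mathcal U$ of $N$ of size at most $\aleph_1$. Put
\[
\mathcal C=\{\cl U:U\in\mathcal U,\ \cl U\subseteq O\sm Y\},\qquad
\mathcal N=\{U\in\mathcal U:U\cap Y\ne\emptyset\}.
\]
If $U\in\mathcal N$ and $\mathcal C_0\subseteq\mathcal C$ is finite, then
$D\cap U\sm\bigcup\mathcal C_0$ is infinite. By Solovay's lemma on almost
disjoint sets \cite[II.2.15]{Ku}, some $D'\subseteq D$ meets each member of
$\mathcal C$ in a finite set and each member of $\mathcal N$ in an infinite set.
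Thus $Y$ is exactly the set of accumulation points of $D'$ in $O$.

For $y\in Y$ choose a compact neighborhood $V_y\subseteq O$ with
$V_y\cap Y=\{y\}$. Then $A_y=D'\cap V_y$ converges to $y$. The subspace
$Y\cup\bigcup_{y\in Y}A_y$ is homeomorphic to $X(\{A_y:y\in Y\})$.
\end{proof}

\begin{lemma}\label{ladder}
Assume $\MA$. Let $N$ be a countably tight compact space of weight at most
$\aleph_1$. Let $(R_\alpha)_{\alpha<\omega_1}$ be a decreasing sequence of closed
subsets of $N$ with $R_\delta=\bigcap_{\alpha<\delta}R_\alpha$ for limit
$\delta$, and put $O=N\sm\bigcap_{\alpha<\omega_1}R_\alpha$. Suppose that
$P\subseteq O$ and a stationary set $S$ of limit ordinals satisfy the following.
\begin{enumerate}
\item[\rm(a)] $P\sm R_\alpha$ is countable for every $\alpha<\omega_1$.
\item[\rm(b)] For each $\delta\in S$ some set $C_\delta\subseteq P\sm R_\delta$
converges to a point $z_\delta\in O$, and $C_\delta\sm R_\gamma$ is finite for
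every $\gamma<\delta$.
\end{enumerate}
Then $O$ contains a ladder space.
\end{lemma}

\begin{proof}
By (b), $z_\delta\in R_\delta$. Every point of $O$ lies in only countably many
$R_\alpha$. So, after intersecting $S$ with a club, the points $z_\delta$ are
distinct.

Let $Q=P\cup\{z_\delta:\delta\in S\}$. Each set $Q\sm R_\alpha$ is countable,
and each compact subset of $O$ misses some $R_\alpha$. Hence
Theorem~\ref{balogh} gives a decomposition $Q=\bigcup_kQ_k$. Shrinking $S$ to a
stationary subset, we may assume that $Y=\{z_\delta:\delta\in S\}$ lies in a
single $Q_k$. Choose compact neighborhoods $V_\delta\subseteq O$ of $z_\delta$
with $V_\delta\cap Y=\{z_\delta\}$. Remove finitely many points from each
$C_\delta$ so that it lies in the interior of $V_\delta$. Then
$C_\delta\cap Y=\emptyset$, and
\begin{equation}\label{ad}
C_\delta\cap V_\gamma\text{ is finite for distinct }\gamma,\delta\in S.
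\end{equation}

Let $\mathbb P$ consist of the pairs $(a,F)$, where
$a\subseteq\bigcup_{\delta\in S}C_\delta$ and $F\subseteq S$ are finite. A pair
$(a',F')$ extends $(a,F)$ if $a\subseteq a'$, $F\subseteq F'$ and
\[
(a'\sm a)\cap(V_\delta\sm C_\delta)=\emptyset\quad\text{for all }\delta\in F.
\]

We check that $\mathbb P$ is ccc. Take conditions $(a_\xi,F_\xi)$,
$\xi<\omega_1$. We may assume that all $a_\xi$ lie in one set
$Q^*=Q_0\cup\dots\cup Q_m$. The sets
\[
H_\xi=a_\xi\cup\Bigl(Q^*\cap\bigcup_{\delta\in F_\xi}V_\delta\Bigr)
\]
are finite. So we may also assume that they form a $\Delta$-system with root
$r$, and that $a_\xi\cap r$ does not depend on $\xi$. For $\xi\ne\zeta$ we get
$a_\zeta\cap H_\xi\subseteq a_\zeta\cap r\subseteq a_\xi$. Therefore
$(a_\xi\cup a_\zeta,F_\xi\cup F_\zeta)$ extends both conditions.

For $\delta\in S$ and $n<\omega$, the conditions with $\delta\in F$ and
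$|a\cap C_\delta|\ge n$ are dense, by \eqref{ad}. Take a filter meeting these
$\aleph_1$ dense sets, and let $D$ be the union of its first coordinates. For
every $\delta\in S$, the set $A_\delta=D\cap C_\delta$ is infinite and
$(D\cap V_\delta)\sm A_\delta$ is finite. Thus the trace of $V_\delta$ on
$D\cup Y$ is a convergent sequence together with its limit $z_\delta$. Each
point of $D$ lies in the interior of some $V_\delta$, so it is isolated in
$D\cup Y$. It follows that $D\cup Y$ is homeomorphic to
$X(\{A_\delta:\delta\in S\})$.

It remains to turn the sets $A_\delta$ into ladders. The sets
$D_\alpha=D\sm R_\alpha$ form a continuous increasing chain of countable proper
subsets of $D$, with union $D$. Fix a bijection $\iota\colon D\to\omega_1$. The
set $H=\{\alpha:\iota[D_\alpha]=\alpha\}$ is a club. Let $S'$ be the set of
$\delta\in S$ that are limit points of $H$. For $\delta\in S'$, condition (b)
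shows that $\iota[A_\delta]$ is an infinite subset of $\delta$ with finite
intersection with every $\gamma<\delta$. Hence
$\bigcup_{\delta\in S'}(A_\delta\cup\{z_\delta\})$ is a ladder space.
\end{proof}

\subsection{Chains of elementary submodels}

Let $K$ be compact and let $\theta$ be a sufficiently large regular cardinal.
For a countable $M\prec H(\theta)$ containing $K$ and its topology, write
$x\sim_My$ if $f(x)=f(y)$ for all $f\in C(K)\cap M$. Call $M$ \emph{bad} if two
distinct points of $\cl(K\cap M)$ are $\sim_M$-equivalent. Bandlow's theorem
\cite{Bn} says that $K$ is Corson if and only if the bad models form a
nonstationary subset of $[H(\theta)]^{\aleph_0}$; see also
\cite[Section 4.2]{Kb} and \cite[Section 2.1]{BKT}.

A \emph{bad chain} for $K$ is a continuous $\in$-chain
$(M_\alpha)_{\alpha<\omega_1}$ of such models in which $M_\alpha$ is bad for
stationarily many $\alpha$.

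\begin{lemma}\label{chain}
Let $K$ be a countably tight compact space that is not Corson. If $K$ has weight
$\aleph_1$, or if MM holds, then $K$ has a bad chain.
\end{lemma}

\begin{proof}
Under MM, every stationary subset of $[H(\theta)]^{\aleph_0}$ contains
stationarily many members of some continuous $\in$-chain of length $\omega_1$ of
countable elementary submodels \cite{FMS}. Apply this to the bad models, and
discard an initial segment of the chain if necessary.

Suppose that $K$ has weight $\aleph_1$. Fix sequences $(d_\xi)_{\xi<\omega_1}$
dense in $K$ and $(g_\xi)_{\xi<\omega_1}$ norm dense in $C(K)$. Let $M$ contain
both, and put $\delta=M\cap\omega_1$. Countable tightness and elementarity give
$\cl(K\cap M)=\cl\{d_\xi:\xi<\delta\}$. Also, $x\sim_My$ if and only if
$g_\xi(x)=g_\xi(y)$ for all $\xi<\delta$. So whether $M$ is bad depends only on
$\delta$. By Bandlow's theorem, the ordinals $\delta$ arising from bad models
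form a stationary set. Any continuous $\in$-chain whose first model contains the
two sequences is therefore bad.
\end{proof}

For the rest of this subsection, $K$ is monolithic and countably tight, and
$(M_\alpha)$ is a bad chain for $K$. Write $\sim_\alpha$ for $\sim_{M_\alpha}$,
and put
\[
K_\alpha=\cl(K\cap M_\alpha),\qquad L=\bigcup_{\alpha<\omega_1}K_\alpha,\qquad
R_\alpha=\{(x,y)\in L^2:x\sim_\alpha y\}.
\]
Each $K_\alpha$ is metrizable, and $L$ is closed by countable tightness. The
sets $R_\alpha$ are closed and decreasing, and the sequence is continuous at
limit ordinals. We need two further facts.
\begin{enumerate}
\item[(R1)] $K_\alpha^2\cap R_{\alpha+1}\subseteq\Delta$.
\item[(R2)] For every $p\in K$ there is $p'\in K_\alpha$ with $p\sim_\alpha p'$.
\end{enumerate}
For (R1), note that $K_\alpha\in M_{\alpha+1}$. So $M_{\alpha+1}$ contains a
countable subset of $C(K)$ that separates the points of $K_\alpha$. For (R2),
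take finitely many $f_i\in C(K)\cap M_\alpha$ and rational open intervals
$J_i\ni f_i(p)$. By elementarity, some $q\in K\cap M_\alpha$ has
$f_i(q)\in J_i$ for all $i$. Now use the compactness of $K_\alpha$.

By (R1), $\bigcap_\alpha R_\alpha$ is the diagonal of $L$, and $L$ has weight at
most $\aleph_1$. For $f\in C(K)$, put
\[
U(f)=\{(p,q)\in L^2:|f(p)-f(q)|>1/4\}.
\]
This is an open subset of $L^2$ whose closure misses $\Delta$.

\begin{lemma}\label{descent}
Let $\gamma<\lambda<\omega_1$ with $\lambda$ a limit ordinal. Suppose that
$x,y\in K_\lambda$, $x\sim_\gamma y$ and $|f(x)-f(y)|=1$. Then $U(f)$ meets
$R_\gamma\cap K_\beta^2$ for some $\beta$ with $\gamma<\beta<\lambda$.
\end{lemma}

\begin{proof}
Otherwise $|f(p)-f(q)|\le1/4$ whenever $p,q\in\bigcup_{\beta<\lambda}K_\beta$
and $p\sim_\gamma q$. Choose sequences $p_n\to x$ and $q_n\to y$ in
$K\cap M_\lambda$. By (R2) there are $p'_n,q'_n\in K_\gamma$ with
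$p'_n\sim_\gamma p_n$ and $q'_n\sim_\gamma q_n$. Passing to subsequences, let
$p'_n\to x'$ and $q'_n\to y'$ in $K_\gamma$. Then
$x'\sim_\gamma x\sim_\gamma y\sim_\gamma y'$. Each of the numbers
$|f(x)-f(x')|$, $|f(x')-f(y')|$ and $|f(y')-f(y)|$ is at most $1/4$, a
contradiction.
\end{proof}

The lemma gives no bound on $\beta$ in terms of $\gamma$. Such a bound is needed
for condition (a) of Lemma~\ref{ladder}. In general we obtain it from the
following standard application of Baumgartner's forcing for adding a club with
finite conditions \cite{Bg}.

\begin{lemma}\label{club}
Assume PFA. For each $\delta<\omega_1$, let $\mathcal I_\delta$ be an infinite
family of pairwise disjoint intervals $(\gamma,\beta]$ of countable ordinals.
Then there is a club $E\ni0$ that is disjoint from infinitely many members of
each $\mathcal I_\delta$.
\end{lemma}

\begin{proof}
Conditions are pairs $(a,\mathcal J)$, ordered by inclusion in both coordinates.
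Here $a\subseteq\omega_1$ is finite and contains $0$, and $\mathcal J$ is a
finite set of intervals $(\gamma,\beta]\subseteq\omega_1\sm a$.

To see that this poset is proper, let $M$ be a countable elementary submodel
containing $(a,\mathcal J)$, and put $\nu=M\cap\omega_1$. If $q$ extends
$(a\cup\{\nu\},\mathcal J)$, then each interval of $q$ lies entirely below $\nu$
or entirely above $\nu$. Hence $q$ is compatible with every condition in $M$
that extends the part of $q$ below $\nu$. So $(a\cup\{\nu\},\mathcal J)$ is
$M$-generic.

For $\xi,\delta<\omega_1$ and $n<\omega$, each of the following requirements
defines a dense set: $\max a>\xi$; $\xi\in a\cup\bigcup\mathcal J$;
$|\mathcal J\cap\mathcal I_\delta|\ge n$. Take a filter meeting these sets, and
let $E$ be the union of its first coordinates. The complement of $E$ is the
union of the intervals occurring in the filter, so it is open. Thus $E$ is as
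required.
\end{proof}

\begin{proposition}\label{core}
Assume either PFA, or that $\MA$ holds and $K$ is zero-dimensional. Then there
are $P$ and $S$ that satisfy {\rm(a)} and {\rm(b)} of Lemma~\ref{ladder} for
$N=L^2$ and the sets $R_\alpha$. Consequently, $K^2\sm\Delta$ contains a ladder
space.
\end{proposition}

\begin{proof}
Let $S_0$ be the stationary set of limit ordinals $\delta$ for which $M_\delta$
is bad. For $\delta\in S_0$, choose distinct $x_\delta\sim_\delta y_\delta$ in
$K_\delta$, and $f_\delta\in C(K)$ with $f_\delta(x_\delta)=0$ and
$f_\delta(y_\delta)=1$. If $K$ is zero-dimensional, take $f_\delta$ with values
in $\{0,1\}$.

We first find a club $E$ with the following property, where $\eta^+$ denotes the
next element of $E$ after $\eta$.
\begin{itemize}
\item[$(*)$] If $\delta\in S_0$ is a limit point of $E$, then $U(f_\delta)$
meets $R_\eta\cap K_{\eta^+}^2$ for cofinally many $\eta\in E\cap\delta$.
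\end{itemize}

Assume PFA. For each $\delta\in S_0$, Lemma~\ref{descent} gives a sequence
$\gamma_0<\beta_0<\gamma_1<\beta_1<\cdots$ cofinal in $\delta$ such that
$U(f_\delta)$ meets every $R_{\gamma_n}\cap K_{\beta_n}^2$. By Lemma~\ref{club},
a single club $E\ni0$ misses infinitely many of the intervals
$(\gamma_n,\beta_n]$, for each $\delta\in S_0$. If $(\gamma_n,\beta_n]$ is
missed, put $\eta=\max(E\cap[0,\gamma_n])$. Then $\eta^+>\beta_n$, so
$R_{\gamma_n}\cap K_{\beta_n}^2\subseteq R_\eta\cap K_{\eta^+}^2$. When $\delta$
is a limit point of $E$, these ordinals $\eta$ are cofinal in $\delta$. This
proves $(*)$.

Now assume that $K$ is zero-dimensional. We show that $E=\omega_1$ works. Fix
$\delta\in S_0$ and $\gamma<\delta$, and write $f=f_\delta$. Let
$\beta\ge\gamma$ be least such that $U(f)$ meets $R_\gamma\cap K_\beta^2$, say
in $(p,q)$. By Lemma~\ref{descent}, $\beta<\delta$ and $\beta$ is not a limit
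ordinal greater than $\gamma$. If $\beta=\gamma$, take $\eta=\gamma$. Otherwise
$\beta=\eta+1$ with $\eta\ge\gamma$. By (R2) choose $p',q'\in K_\eta$ with
$p'\sim_\eta p$ and $q'\sim_\eta q$. Then $p'\sim_\gamma q'$, so $f(p')=f(q')$
by the minimality of $\beta$. Hence one of the pairs $(p,p')$, $(q,q')$ belongs
to $U(f)\cap R_\eta\cap K_{\eta+1}^2$. Again $(*)$ holds.

For $\eta\in E$, let $P_\eta$ be a countable dense subset of the separable
metrizable space $(R_\eta\cap K_{\eta^+}^2)\sm\Delta$. Put
$P=\bigcup_{\eta\in E}P_\eta$. Since $P_\eta\subseteq R_\alpha$ for
$\eta\ge\alpha$, condition (a) holds.

Let $S$ be the set of $\delta\in S_0$ that are limit points of $E$, and fix
$\delta\in S$. By $(*)$, there are ordinals $\eta_n\in E$ increasing to $\delta$
and points $e_n\in P_{\eta_n}\cap U(f_\delta)$. These points lie in the
metrizable compactum $K_\delta^2$, so we may assume that they converge to some
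$z_\delta$. As $z_\delta\in\cl U(f_\delta)$, we have $z_\delta\notin\Delta$.
Each $R_\gamma$ with $\gamma<\delta$ contains all but finitely many $e_n$, so
$z_\delta\in R_\delta$. On the other hand $\eta_n^++1<\delta$, so
$e_n\notin R_\delta$ by (R1). Hence $C_\delta=\{e_n:n<\omega\}$ is infinite and
witnesses (b).
\end{proof}

\subsection{The main theorem and its consequences}

\begin{proof}[Proof of Theorem~\ref{main}]
If $K$ is Corson, so is every minor of $K^2$. By Proposition~\ref{three}, no
such minor is critical.

Suppose that $K$ is not Corson. If $K$ has uncountable tightness, apply
Lemma~\ref{free}. So assume that $K$ is countably tight.

Suppose that $K$ has a separable, nonmetrizable closed subspace $H$. Choose
recursively $\aleph_1$ continuous functions on $H$, each of which separates two
points not separated by the earlier ones. Their diagonal product maps $H$ onto a
separable, countably tight compactum $L$ of weight $\aleph_1$. Since $L$ is not
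metrizable, its diagonal is not $G_\delta$. By Lemma~\ref{psi}, $L^2$ contains a
$\Psi$-space. As $L^2$ is a minor of $K^2$, the space $K^2$ has a critical
minor.

In the remaining case $K$ is monolithic. It has a bad chain by
Lemma~\ref{chain}, and $K^2$ contains a ladder space by Proposition~\ref{core}.
\end{proof}

Critical spaces are scattered, and scattered Corson compacta are Eberlein
\cite{Al}. This gives the first corollary.

\begin{corollary}
Assume MM. A compact space is Corson if and only if every scattered minor of its
square is Eberlein compact.\qed
\end{corollary}

For monolithic spaces, minors can be replaced by subspaces.

\begin{corollary}
Assume MM. A monolithic compact space $K$ is Corson if and only if $K^2$
contains neither a copy of $\omega_1$ nor a ladder space.
\end{corollary}

\begin{proof}
Either subspace yields a critical minor of $K^2$. For the converse, use
Lemma~\ref{free}, Lemma~\ref{chain} and Proposition~\ref{core}.
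\end{proof}

A Banach space $X$ is \emph{weakly Lindel\"of determined} if its dual unit ball,
with the weak$^*$ topology, is Corson. For dual balls no square is needed.

\begin{corollary}
Assume MM. A Banach space is weakly Lindel\"of determined if and only if its
dual unit ball has no critical minor.
\end{corollary}

\begin{proof}
Let $K$ be the dual ball of $X$, and suppose that it is not Corson. Put
$d(p,q)=(p-q)/2$. By Lemma~\ref{free}, we may assume that $K$ is countably
tight.

If $K$ is not monolithic, take $H$ as in the proof of Theorem~\ref{main}, and
choose the $\aleph_1$ functions from $X$. They span a closed subspace $Y$, and
restriction to $Y$ maps $H$ onto a nonmetrizable set $L\subseteq Y^*$ of weight
$\aleph_1$. The space $N=d[L^2]$ is separable, and it is a continuous image of
the closed set $d[H^2]\subseteq K$. The point $0$ is not $G_\delta$ in $N$,
because its preimage in $L^2$ is the diagonal. Apply Lemma~\ref{psi}.

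If $K$ is monolithic, take a bad chain with $X\in M_0$; the proof of
Lemma~\ref{chain} allows this. By the Stone--Weierstrass theorem and
elementarity, $p\sim_\alpha q$ if and only if $p-q$ vanishes on
$X\cap M_\alpha$. Put $N=d[L^2]\subseteq K$, and let $R'_\alpha$ be the set of
members of $N$ that vanish on $X\cap M_\alpha$. Then $R_\alpha$ is the preimage
of $R'_\alpha$ in $L^2$. So if $P$ and $C_\delta$ come from
Proposition~\ref{core}, then $d[P]$ and $d[C_\delta]$ satisfy the hypotheses of
Lemma~\ref{ladder} for $N$ and the sets $R'_\alpha$. Hence $K$ contains a ladder
space.
\end{proof}

\section{A characterization of ultrafilter selection}

Call a subalgebra of a quotient algebra a \emph{subquotient}. Stone duality
turns subquotients into zero-dimensional minors, and the free product
$\B\oplus\B$ into the square of the Stone space. The last clause of
Theorem~\ref{main} therefore answers the question of \cite{BKT} for algebras of
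cardinality $\aleph_1$.

\begin{theorem}\label{boolean}
Assume $\MA$, and let $\B$ be a Boolean algebra of cardinality $\aleph_1$. The
following are equivalent.
\begin{enumerate}
\item[\rm(i)] $\B$ has the ultrafilter selection property.
\item[\rm(ii)] Some subquotient of $\B\oplus\B$ is isomorphic to the interval
algebra of $\omega_1$, to a $\Psi$-algebra, or to a ladder algebra.\qed
\end{enumerate}
\end{theorem}

Under MM the restriction on cardinality can be removed, provided that (i) is
read as follows: every generating set has uncountably many members in some
ultrafilter.

\section{The Lindel\"of property of the pointwise topology}

Let $C_p(K)$ denote $C(K)$ with the topology $\tau_p$ of pointwise convergence.
If $K$ is the Stone space of $\B$, then $\langle\B,\tau_p\rangle$ is the
subspace $C_p(K,2)$ of $\{0,1\}$-valued functions. These spaces are Lindel\"of
when $K$ is Corson; see \cite{BKT}. Pol \cite{Po} showed that the converse
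fails, and his example is a compactified ladder space. We show that every other
counterexample contains a ladder space in its square.

The following proposition is known. Its first assertion is due to Asanov, and
the second is essentially due to Okunev and Reznichenko \cite{OR}. A short proof
is available here and also covers $\{0,1\}$-valued functions.

\begin{proposition}\label{mono}
Assume $\MA$, and let $K$ be compact. Suppose that $C_p(K)$ is Lindel\"of, or
that $K$ is zero-dimensional and $C_p(K,2)$ is Lindel\"of. Then $K$ is countably
tight and monolithic.
\end{proposition}

\begin{proof}
Restriction to a closed subspace is a continuous surjection of function spaces.
Composition with a continuous surjection is a closed embedding. So the
hypothesis passes to minors of $K$, in the second case to zero-dimensional ones.
The characteristic functions of the intervals $[0,\alpha]$, $\alpha<\omega_1$,
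form a closed discrete subset of $C_p(\omega_1+1)$. By Lemma~\ref{free}, $K$ is
countably tight.

Suppose that $K$ is not monolithic. As before, it has a separable minor $L$ of
weight $\aleph_1$, which can be taken zero-dimensional if $K$ is. By
Lemma~\ref{psi}, there are distinct pairs $(x_\alpha,y_\alpha)$,
$\alpha<\omega_1$, forming a closed discrete subset of $L^2\sm\Delta$. Choose
$f_\alpha\in C(L)$ with $f_\alpha(x_\alpha)=0$ and $f_\alpha(y_\alpha)=1$, with
values in $\{0,1\}$ in the zero-dimensional case. For each $\beta$, only
finitely many $\alpha$ satisfy $|f_\beta(x_\alpha)-f_\beta(y_\alpha)|\ge1/4$. By
the free set theorem we may assume that
\begin{equation}\label{freeset}
|f_\beta(x_\alpha)-f_\beta(y_\alpha)|<1/4\quad\text{for }\alpha\ne\beta.
\end{equation}

Fix a countable dense set $D\subseteq L$, and identify each function with its
restriction to $D$. We may assume that every $f_\alpha$ is a condensation point
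of $\{f_\beta:\beta<\omega_1\}$ in $\mathbb R^D$. Let $G\subseteq C(L)$ be norm
dense of size $\aleph_1$. For $g\in G$, let $B_g$ be the compact set of all
$z\in\mathbb R^D$ with $|z-g|\le1/8$ on $D$.

Consider pairs $(a,U)$, ordered by inclusion in both coordinates. Here
$a\subseteq\omega_1$ is finite and nonempty, $U$ is a finite union of members of
a fixed countable base of $\mathbb R^D$, and $f_\alpha\notin\cl U$ for
$\alpha\in a$. Conditions with the same $U$ are compatible, so the poset is ccc.
For each $\xi<\omega_1$, the conditions with $\max a>\xi$ are dense. For each
$g\in G$, so are the conditions for which either $B_g\subseteq U$ or
$f_\alpha\in B_g$ for some $\alpha\in a$. Hence $\MA$ gives an uncountable set
$\Phi$ of functions $f_\alpha$ such that every $B_g$ either meets $\Phi$ or has
a neighborhood disjoint from $\Phi$.

Let $h\in C(L)$, and choose $g\in G$ with $h\in B_g$. If $B_g$ misses $\Phi$,
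then $h$ has a $\tau_p$-neighborhood disjoint from $\Phi$. If
$f_\alpha\in B_g\cap\Phi$, then $\|h-f_\alpha\|\le1/4$. In this case
$\{u:u(y_\alpha)-u(x_\alpha)>1/4\}$ is a neighborhood of $h$, and by
\eqref{freeset} it contains no $f_\beta$ with $\beta\ne\alpha$. Thus $\Phi$ is
closed and discrete in $C_p(L)$, a contradiction.
\end{proof}

Combining this with Lemma~\ref{chain} and Proposition~\ref{core} gives the
following converse to the Lindel\"of theorem.

\begin{theorem}
Assume MM. A compact space $K$ is Corson if and only if $C_p(K)$ is Lindel\"of
and $K^2$ contains no ladder space.

Assume only $\MA$. A Boolean algebra $\B$ of cardinality $\aleph_1$ fails the
ultrafilter selection property if and only if $\langle\B,\tau_p\rangle$ is
Lindel\"of and no subquotient of $\B\oplus\B$ is a ladder algebra.\qed
\end{theorem}

\section{Concluding remarks and open questions}\label{remarks}

We first check that the hypotheses of Theorem~\ref{main} cannot simply be
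dropped.

\begin{proposition}
\begin{enumerate}
\item[\rm(1)] There is a non-Corson compact space with no critical minor.
\item[\rm(2)] If $\mathfrak b=\aleph_1$, in particular under CH, there is a
zero-dimensional non-Corson compact space of weight $\aleph_1$ whose square has
no critical minor.
\item[\rm(3)] If PFA is consistent, it is consistent with the existence of a
non-Corson compact space of weight $\aleph_2$ whose square has no critical
minor.
\end{enumerate}
\end{proposition}

\begin{proof}
Every critical space has an uncountable discrete subspace, and the absence of
such subspaces passes to minors.

(1) The double arrow space is hereditarily separable and not metrizable.

(2) If $\mathfrak b=\aleph_1$, there is a scattered compact space of cardinality
$\aleph_1$ all of whose finite powers are hereditarily separable
\cite[Chapter 2]{To}. It is not metrizable, hence not Corson.

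(3) PFA is consistent with the existence of a nonreflecting stationary set of
ordinals of countable cofinality in $\omega_2$ \cite{Be}. From such a set,
Magidor and Plebanek \cite{MP} construct a non-Corson compactum $K$ of weight
$\aleph_2$ whose continuous images of weight at most $\aleph_1$ are Eberlein. Let
$Z\subseteq[0,1]^{\omega_1}$ be a continuous image of a closed subset of $K^2$.
Extend the $\aleph_1$ coordinate functions to $K^2$. They all factor through
$L^2$, for some continuous image $L$ of $K$ of weight at most $\aleph_1$. So $Z$
is a minor of $L^2$. It is therefore Corson, and not critical.
\end{proof}

Our proof for spaces that are not zero-dimensional uses PFA only through $\MA$
and Lemma~\ref{club}.

\begin{question}
Does $\MA$ imply the equivalence in Theorem~\ref{main} for all compact spaces of
weight $\aleph_1$?
\end{question}

The problem in \cite{BKT} of describing the Boolean algebras whose Lindel\"of
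number equals their cardinality is not settled here. For cardinality $\aleph_1$,
it suggests the following analogue of Theorem~\ref{main}.

\begin{question}
Assume PFA. Is $C_p(K)$ Lindel\"of whenever $K^2$ has no minor that is
$\omega_1+1$, a compactified $\Psi$-space, or the one-point compactification of
an Aronszajn tree with its interval topology?
\end{question}

\begin{question}
Is there a consistent analogue of Theorem~\ref{boolean} for Boolean algebras of
cardinality $\aleph_2$?
\end{question}

\end{document}
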